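\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\g{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fu{\mathfrak{u}}
\def\tg{\widetilde{\mathfrak{g}}}
\def\tH{\widetilde{H}}
\def\hM{\widehat{M}}
\def\CF{\mathcal{F}}
\def\CG{\mathcal{G}}
\def\CH{\mathcal{H}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\title{Gauging Wess--Zumino Terms in Any Dimension:\\ The Only Obstruction Lies on the Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

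\begin{abstract}
The standard gauging of a Wess--Zumino term in $d$ dimensions is subject to a tower of obstructions. Salnikov and Strobl studied a Lie algebroid version of the underlying extension problem and solved it for Dirac structures, where $d=2$. We determine in every dimension when this problem has a solution, if finitely many 1-form fields may be added without changing the gauge orbits. The result covers all actions of compact connected groups on compact targets and, more generally, Lie algebroids over such targets whose orbits are closed and separated by smooth invariants. For odd $d$ there is no obstruction. For even $d$ a gauging exists if and only if the closed $(d+1)$-form is exact on each orbit. Up to exact contributions, the gauged term can then be assembled from pullbacks of the $U(N)/U(N)$ Wess--Zumino term.
\end{abstract}

\section{Introduction and Motivation}

The simplest Wess--Zumino (WZ) term describes a charged particle on a manifold $M$ in a magnetic field, that is, a closed 2-form $H$. If the world line $\Sigma$ bounds $\widetilde\Sigma$ and $\widetilde X$ extends $X\colon\Sigma\to M$, it reads
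\begin{equation}\label{eq:WZ}
S_{WZ}[X]=\int_{\widetilde\Sigma}\widetilde X^*H\,.
\end{equation}
Let $v$ be a vector field on $M$ and $\lambda$ a function on $\Sigma$. Under $\delta X=\lambda\,v(X)$ the functional changes by $\int_\Sigma\lambda\,X^*\iota_vH$. To gauge a group $G$ in the usual way one needs an equivariant moment map, and already the translations of a torus with a constant magnetic field do not have one. One can, however, always introduce one more 1-form $b$ on $\Sigma$, add the term $\int_\Sigma b$, and put $\delta b=-\lambda X^*\iota_vH$. The new field has its own gauge symmetry $\delta b=\rd\lambda'$. The resulting symmetries are governed by a Lie algebroid that has the same orbits in $M$ as $G$.

Now let $\Sigma$ have dimension $d$ and let $H$ be a closed $(d+1)$-form. The same trick then needs a $d$-form $b$. In this paper we determine what can be done with finitely many \emph{1-form} fields.

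If the only gauge fields are those of a compact connected group $G$ preserving $H$, the answer is classical \cite{JJMO,HS,Wu,FS}. The term can be gauged if and only if $[H]$ comes from the equivariant cohomology $H^{d+1}_G(M)$. Order by order in the field strength this gives a tower of obstructions, whose length grows with $d$. For example, the volume form of $S^{2n+1}$ cannot be gauged along the Hopf circles.

Building on \cite{KS-Q}, Salnikov and Strobl \cite{SS} replaced the group by a Lie algebroid in this extension problem. They showed that for a Dirac structure it yields the topological part of the Dirac sigma model \cite{KSS}. They regarded $d=2$ as a first step towards a formalism for constructing gauge theories in any dimension with a finite number of gauge fields. Since then, the gauging of foliations has been developed for the kinetic term in any dimension \cite{KS-noSym}, and for the WZ-term in two dimensions, where it is governed by small, possibly singular Dirac structures \cite{KSaS,CDJS,SevS} and globally by equivariant gerbes \cite{Suszek}. In higher dimensions, the invariance conditions for a \emph{given} Lie algebroid have been identified with the equations of a homotopy momentum section \cite{Ikeda,HI}. These works express gaugeability by the existence of a solution of certain differential equations. To our knowledge, it was not known which WZ-terms can be gauged along a given partition of the target into orbits.

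We answer this question in every dimension for a class of orbit decompositions that includes all compact connected group actions on compact targets. \emph{For odd $d$ every WZ-term can be gauged. For even $d$ it can be gauged if and only if $H$ is exact on each orbit.} Thus the obstructions that come from the way in which the orbits fit together can all be removed. In the example of the Hopf circles, for instance, there is a gauged model in which each 1-form field has its own gauge symmetry. The precise statement is the Theorem in section \ref{sec:main}.

The proof for even $d$ has two parts. First, we represent $[H]$ by unitary matrix functions on $M$ whose \emph{eigenvalues are constant along the orbits}. This turns the WZ-term into a sum of Chern--Simons terms on thick walls, each of which is a union of orbits. Second, we let the connections on the walls become gauge fields. These fit into one smooth Lie algebroid over $M$ by means of a point-dependent contraction of $\fu(N)$.

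Several of the tools are borrowed. The nested projections in section \ref{sec:main} are modeled on the spectral sections of Melrose and Piazza \cite{MP}, and cocycles of eigenbundles also appear in \cite{Harris,Lott}. The contraction is that of \cite{IW}. The use of immersed hypersurfaces to represent stable homotopy classes goes back to \cite{Wells}, and exact forms were written in terms of abelian curvatures in \cite{SimSul}. Removing an anomaly by extending the symmetry is familiar for finite groups \cite{WWW}.

\section{Lie algebroids and the orbits to gauge}\label{sec:alg}

Throughout, $M$ is a compact manifold without boundary, $d\geq1$, and cohomology has real coefficients. A Lie algebroid is a vector bundle $E\to M$ of finite rank with a Lie bracket on its sections and an anchor $\rho\colon E\to TM$ such that $[e,fe']=f[e,e']+(\rho(e)f)e'$. The image of $\rho$ integrates to a partition of $M$ into connected \emph{orbits}. A function is \emph{invariant} if it is constant on the orbits.

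The symmetry to be gauged is a Lie algebroid $E_0$. The main example is the action Lie algebroid $M\times\g$ of a compact connected group $G$.

\begin{definition}
$E_0$ is \emph{tame} if its orbits are closed embedded submanifolds and any two of them are separated by a smooth invariant function.
\end{definition}

Compact group actions are tame. So are the vertical bundles of fibrations with connected fibers, and the Dirac structure of the $G/G$ model for compact $G$.

\begin{lemma}\label{lem:bump}
If $E_0$ is tame, every open neighborhood $O$ of an orbit $L$ contains the support of a smooth invariant function $\psi\geq0$ that is positive on $L$.
\end{lemma}

\begin{proof}
For each $x\notin O$ there is an invariant function that vanishes on $L$ but not at $x$. By compactness, a finite sum of squares of such functions has a positive lower bound on $M\setminus O$. Compose this sum with a bump function at $0$.
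\end{proof}

An \emph{extension} of $E_0$ is a Lie algebroid $E$ with a surjective morphism $E\to E_0$ over the identity of $M$. It has the same orbits as $E_0$. Our extensions will have the form $E=E_0\oplus\fk$ with anchor $\rho(e,\xi)=\rho(e)$ and bracket
\begin{equation}\label{eq:ext}
[(e,\xi),(e',\xi')]=\big([e,e'],\;R(\rho e,\rho e')+\nabla_{\rho e}\xi'-\nabla_{\rho e'}\xi+[\xi,\xi']_\fk\big)\,.
\end{equation}
Here $\fk$ is a vector bundle with a smooth fiberwise Lie bracket and a connection $\nabla$, and $R\in\Omega^2(M,\fk)$. The Jacobi identity holds if each $\nabla_{\rho e}$ is a derivation of $[\cdot,\cdot]_\fk$, the curvature of $\nabla$ is $[R,\cdot]_\fk$, and $\nabla R=0$ (cf.~\cite{Mackenzie}). The fibers of $\fk$ need not be isomorphic as Lie algebras, and we will use this freedom.

\section{BRST-picture of gauging and the obstruction on the orbits}\label{sec:BRST}

We recall the extension problem of \cite{KS-Q,SS} in field variables. The fields are vector bundle maps $T\Sigma\to E$. In coordinates $x^i$ and a frame $e_a$ with $[e_b,e_c]=C^a_{bc}e_a$, they consist of scalars $X^i$ and 1-forms $A^a$. Let $W(E)$ be the graded commutative algebra of polynomials in $\rd x^i$, $A^a$, $\rd A^a$, of degrees $1,1,2$, with coefficients smooth in $x$. It carries the obvious differential $\rd$, and every field configuration induces a chain map $W(E)\to\Omega(\Sigma)$. The field strengths
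\begin{equation}
\theta^i=\rd x^i-\rho^i_aA^a\,,\qquad F^a=\rd A^a+\tfrac12C^a_{bc}A^bA^c
\end{equation}
generate an ideal $I$ that does not depend on the frame. In the coordinates $(x,A,\theta,F)$, the algebra $W(E)$ is the algebra of functions on $T[1]E[1]$, and $\rd$ is the differential $\widetilde Q$ of \cite{SS}.

Let $\CG_E$ be the space of derivations of $W(E)$ of degree $-1$ that preserve $I$. In the same coordinates they are
\begin{equation}\label{eq:iota}
\iota=\epsilon^a(x)\frac{\partial}{\partial A^a}+\gamma^a_i(x)\,\theta^i\frac{\partial}{\partial F^a}\,,
\end{equation}
where $\epsilon=\epsilon^ae_a$ is a section of $E$. With the derived bracket $[[\iota,\rd],\iota']$ this is the Lie algebra called $\CG_E$ in \cite{SS}. An equivariantly closed extension of a closed $(d+1)$-form $H$, with respect to a subalgebra $\tg\subset\CG_E$, is an element $\tH\in W^{d+1}(E)$ with
\begin{equation}\label{eq:Eequiv}
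\tH|_{A=0=\rd A}=H\,,\qquad \rd\tH=0\,,\qquad \iota\tH=0\quad\text{for all }\iota\in\tg\,.
\end{equation}
Given $\tH$, we always take for $\tg$ the set of \emph{all} $\iota\in\CG_E$ that annihilate it. This is a Lie subalgebra and a $C^\infty(M)$-module, so its elements can be constructed locally.

Scaling $A$ to zero gives $\tH=H+\rd\Lambda$, where $\Lambda\in W^d(E)$ vanishes for $A=0=\rd A$. The gauged action is
\begin{equation}
S[X,A]=\int_{\widetilde\Sigma}\tH=S_{WZ}[X]+\int_\Sigma\Lambda\,.
\end{equation}
For $\iota\in\tg$ and $\lambda\in C^\infty(\Sigma)$ consider $\delta=[\rd,\lambda\iota]$, that is,
\begin{equation}\label{eq:gauge}
\delta X^i=\lambda\rho^i_a\epsilon^a\,,\qquad
\delta A^a=\rd(\lambda\epsilon^a)+\lambda\big(C^a_{bc}A^b\epsilon^c+\gamma^a_i\theta^i\big)\,.
\end{equation}
Then $\delta\Lambda=\rd(\lambda\,\iota\Lambda)-\lambda\,\iota_{\rho(\epsilon)}H$, which cancels the variation of $S_{WZ}$. So (\ref{eq:gauge}) is a gauge symmetry of $S$.

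\begin{definition}
A \emph{gauging of $H$ along $E_0$} is an extension $E\to E_0$ together with a solution $\tH$ of (\ref{eq:Eequiv}) such that the map $\tg\to\Gamma(E)\to\Gamma(E_0)$ is onto. The gauging is \emph{full} at $x\in M$ if the vectors $\epsilon(x)$, $\iota\in\tg$, span $E_x$.
\end{definition}

In a gauging, every symmetry in $E_0$ has become local, at every point of $M$. Fullness says in addition that each of the added 1-form fields has a gauge parameter of its own. It is not part of the extension problem of \cite{SS}, but it is desirable and we will keep track of it.

\begin{proposition}\label{prop:nec}
If $d$ is even and $H$ has a gauging along $E_0$, then the pullback of $H$ to every orbit $L$ is exact.
\end{proposition}

\begin{proof}
Using a partition of unity on $L$, choose a bundle map $s\colon TL\to E|_L$ with $\rho\circ s=\mathrm{id}$ such that every vector in $s(T_xL)$ equals $\epsilon(x)$ for some $\iota\in\tg$. Regard $s$ as a field configuration on $L$. It has $s^*\theta=0$.

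Fix $x\in L$ and let $h(A,F)$ be the polynomial $\tH|_{\theta=0}$ at $x$. By (\ref{eq:iota}), $\epsilon^a(x)\,\partial h/\partial A^a=0$ for all $\iota\in\tg$. Hence $h$ is independent of $A$ once $A$ is restricted to $s(T_xL)$. This restriction is thus a polynomial in the $F^a$ alone. It has odd degree $d+1$ while the $F^a$ have degree $2$, so it vanishes. Therefore $0=s^*\tH=H|_L+\rd\,s^*\Lambda$.
\end{proof}

The gaugings constructed below share the following form. One has $E=E_0\oplus\fk$, and the coordinates $(x,A,\theta,F)$ of $W(E_0)$ are completed by new coordinates of degrees $1$ and $2$, the latter lying in $I$. In these coordinates $\tH$ does not depend on $A$, so that $\partial/\partial A^a\in\tg$. The other symmetries that we use differentiate only the new coordinates. Such gaugings can be multiplied by constants. They can also be added, by passing to $E_0\oplus\fk_1\oplus\fk_2$, and the sum is full wherever we have shown both summands to be full.

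We first deal with some exact forms.

\begin{lemma}\label{lem:exact}
Let $E_0$ be any Lie algebroid over $M$.
\begin{enumerate}
\item[(i)] If $\mu$ is a form of odd degree and $f$ is an invariant function, then $\rd\mu$ and $\rd f\wedge\rd\mu$ have gaugings that are full everywhere.
\item[(ii)] If $E_0=M\times\g$ and $B$ is an invariant $d$-form, then $\rd B$ has a gauging that is full everywhere.
\item[(iii)] Every exact $(d+1)$-form has a gauging.
\end{enumerate}
\end{lemma}

\begin{proof}
Given 1-forms $\beta_1,\dots,\beta_r$ on $M$, use (\ref{eq:ext}) with $\fk=M\times\R^r$ abelian, $\nabla$ trivial and $R=(\rd\beta_l)$. Let $b_l$ be the new gauge fields. The elements $\CF_l=\rd b_l+\rd\beta_l$ agree with their field strengths modulo the $\theta^i$, so $(b_l,\CF_l)$ can serve as the new coordinates.

For (i), write $\mu$ as a finite sum of terms $h_0\,\rd h_1\cdots\rd h_{2n-1}$ with functions $h_j$. Then $\rd\mu$ is a sum of products $\rd(h_0\rd h_1)\,\rd(h_2\rd h_3)\cdots$ of exact 2-forms $\rd\beta_l$. Replace each $\rd\beta_l$ by $\CF_l$, and note that $\rd f=\partial_if\,\theta^i$. The result is closed and is annihilated by all $\partial/\partial A^a$ and $\partial/\partial b_l$.

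Part (ii) is minimal coupling. In a constant frame of $M\times\g$, the element $\rd(B(\theta))$ does not depend on $A$, because $B$ is invariant.

For (iii), write a primitive as a finite sum of products $\beta_{l_1}\cdots\beta_{l_d}$. Use $b'_l=b_l+\beta_l$ and $\CF_l=\rd b_l'$ as the new coordinates, and take the corresponding sum of the terms $\rd(b'_{l_1}\cdots b'_{l_d})$.
\end{proof}

By (iii), the existence of a gauging depends only on the class $[H]$. The fields introduced in (iii) are not asserted to have gauge symmetries of their own. We will not need (iii) for group actions preserving $H$.

\section{Gauged Wess--Zumino terms from walls}\label{sec:walls}

We begin with an example in $d=4$. Let $G=U(1)\times SU(2)$ act on $S^5\subset\C\oplus\C^2$, with $U(1)$ rotating the first coordinate $z_0$. The group contains a circle that acts freely with quotient $\C P^2$. Since $H^5(\C P^2)=0$, the volume form has no standard gauging. The set $0<|z_0|<1$ is the product of an interval with the orbit $S^1\times S^3$, and this orbit carries a vector bundle $V$ with $c_1=0$ and $c_2=1$. Let $\chi$ be a function of $|z_0|$ that rises from $0$ to $1$ inside the interval. Then $\rd\chi\wedge\ch_2(V)$ has integral $\pm1$, so it represents a multiple of the volume class. If the connection on $V$ is promoted to a gauge field, this expression is gauge invariant, since $\chi$ is invariant. It describes a Chern--Simons theory on the wall $\supp\rd\chi$.

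In this example $V$ does not extend to $S^5$, so one still has to find a Lie algebroid on all of $M$. In general, moreover, walls will cross and merge. The following notion takes care of both points. For a local diffeomorphism $p$, we write $p_!$ for the sum of a compactly supported form over the fibers of $p$.

\begin{definition}
A \emph{wall system} of degree $q\in\{0,1\}$ consists of a local diffeomorphism $p\colon\hM\to M$, a smooth map $P$ from $\hM$ to the orthogonal projections of some $\C^N$, a smooth function $t\colon\hM\to[0,1]$, and a real $q$-form $\alpha$ on $\hM$, such that:
\begin{enumerate}
\item[(W1)] $1-t$ has compact support, and $t=0$ on a neighborhood of $\supp\alpha$;
\item[(W2)] $\rd t$, and also $\alpha$ if $q=1$, vanish on the lifts of the vectors in $\rho(E_0)$;
\item[(W3)] $P(y)$ and $P(y')$ commute whenever $p(y)=p(y')$;
\item[(W4)] $p_!(\rd\alpha\otimes P)=0$.
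\end{enumerate}
It is \emph{orthogonal} if $P(y)P(y')=0$ for distinct points $y,y'$ of any fiber.
\end{definition}

The manifold $\hM$ may be disconnected, and $p$ need not be onto. Over a small neighborhood of a point of $M$, the compact set $\supp(1-t)$ is contained in finitely many disjoint sheets of $p$. We denote the data on these sheets by $P_s,t_s,\alpha_s$.

A unitary connection $\nabla=\rd+\omega$ on $M\times\C^N$ is \emph{adapted} if $\nabla P_s=0$ wherever $t_s<1$. Adapted connections exist locally: take a direct sum of connections on the joint eigenbundles of the $P_s$. Since the condition is affine in $\nabla$, they exist globally. Let $R$ be the curvature of an adapted connection. For $d+1=2n+q$ we define the \emph{wall form}
\begin{equation}\label{eq:wallform}
H_w=\frac1{n!}\tr\Big(\Theta\wedge\Big(\frac{\ri R}{2\pi}\Big)^{n}\Big)\,,\qquad \Theta=p_!(\alpha\otimes P)\,.
\end{equation}
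In other words, $H_w=p_!(\alpha\wedge\ch_n V)$, where $V\to\hM$ is the range of $P$.

\begin{proposition}\label{prop:wall}
Every wall form is closed and has a gauging along $E_0$ that is full on an open dense subset of $M$. If the wall system is orthogonal, or if $n=1$, this gauging is full everywhere.
\end{proposition}

\begin{proof}
\emph{The Lie algebroid.} The conjugations by $1-2P_s$ are commuting involutions of $\fu(N)$. Let
\[
\pi_s\xi=P_s\xi(1-P_s)+(1-P_s)\xi P_s
\]
be the projection to the odd part for the sheet $s$. For a set $S$ of sheets, let $\fu_S\subset\fu(N)$ consist of the elements that are odd for $s\in S$ and even for $s\notin S$. For $\xi\in\fu_S$ and $\xi'\in\fu_{S'}$ put
\begin{equation}
\Phi\xi=\Big(\prod_{s\in S}t_s\Big)\xi\,,\qquad
[\xi,\xi']_t=\Big(\prod_{s\in S\cap S'}t_s^2\Big)[\xi,\xi']\,.
\end{equation}
Equivalently, $\Phi=\prod_s\Phi_s$ with $\Phi_s=1+(t_s-1)\pi_s$, and $[\cdot,\cdot]_t$ is the commutator composed with $\prod_s\big(1+(t_s^2-1)\pi_s\otimes\pi_s\big)$. Sheets with $t_s=1$ drop out, so both are smooth and defined on all of $M$. They satisfy
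\begin{equation}\label{eq:hom}
\Phi[\xi,\xi']_t=[\Phi\xi,\Phi\xi']\,.
\end{equation}
This implies the Jacobi identity for $[\cdot,\cdot]_t$ when all $t_s\neq0$. Being polynomial in the $t_s$, the identity then holds for all their values.

Since $(t_s-1)\nabla\pi_s=0$, and since $\rd t_s$ vanishes on $\rho(E_0)$, each $\nabla_{\rho e}$ is a derivation of $[\cdot,\cdot]_t$. The curvature $R$ commutes with $P_s$ wherever $t_s<1$, so $\Phi R=R$ and $[R,\cdot]=[R,\cdot]_t$. Together with the Bianchi identity, these are the conditions stated after (\ref{eq:ext}). We obtain an extension $E=E_0\oplus\fk$ with $\fk=(M\times\fu(N),[\cdot,\cdot]_t)$.

\emph{The extension of $H_w$.} Let $b$ be the $\fu(N)$-valued gauge field and put
\begin{equation}
\CF=\rd b+[\omega,b]+\tfrac12[b,b]_t+R\,.
\end{equation}
Replacing $\rd x$ by $\rho A$ in $\omega$ and $R$ turns $\CF$ into the field strength of $b$. So $\CF\in I$, and $(b,\CF)$ can serve as the new coordinates. By (\ref{eq:hom}) and $\Phi R=R$, the composite connection $a=\omega+\Phi b$ has the curvature
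\begin{equation}\label{eq:Ra}
R_a=\Phi\CF+\nabla\Phi\wedge b\,,\qquad
\nabla\Phi=\sum_s\rd t_s\,\pi_s\prod_{s'\neq s}\Phi_{s'}\,.
\end{equation}
We set
\begin{equation}\label{eq:tH}
\tH=\frac1{n!}\tr\Big(\Theta\wedge\Big(\frac{\ri R_a}{2\pi}\Big)^{n}\Big)\,.
\end{equation}
For $b=0$ this is $H_w$. Near $\supp\alpha_s$ we have $t_s=0$, so $\Phi b$ commutes with $P_s$. There $P_s$ is parallel for $a$, and hence commutes with $R_a$. By (W4), $\Theta$ is then covariantly closed for $a$, and the Bianchi identity gives $\rd\tH=0$.

\emph{The symmetries.} By (W2), $\Theta$ and $\nabla\Phi$ are functions of $x$ and $\theta$ only. So $\tH$ does not depend on $A$, and we have a gauging. It remains to find, for a local section $\xi$ of $\fk$, an element $\iota\in\tg$ with $\iota b=\xi$. We let $\iota$ annihilate $A,\theta,F$ and put $\iota\CF=\gamma$, with $\gamma$ linear in $\theta$. Then
\[
\iota R_a=\Phi\gamma-(\nabla\Phi)\xi\,.
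\]

Suppose that near a given point each $t_s$ is either nowhere zero or identically zero. Then $\gamma=\sum_{t_s\neq0}t_s^{-1}\rd t_s\,\pi_s\xi$ gives $\iota R_a=0$. The supposition holds outside the image under $p$ of the boundary of $\{t=0\}$. This image is compact and nowhere dense.

In the two special cases we take $\gamma=0$. By (\ref{eq:Ra}), $\iota R_a$ is a sum of terms in the images of the $\pi_{s'}$. Since $R_a$ commutes with $P_s$ near $\supp\alpha_s$, the contribution of the sheet $s$ to $\iota\tH$ involves only $P_s(\iota R_a)P_s$. For an orthogonal system $P_s(\pi_{s'}\xi')P_s=0$ for all $s,s',\xi'$, so $\iota\tH=0$. For $n=1$ the contribution involves only $\tr(P_s\,\pi_{s'}\xi')$, which vanishes because $P_s$ commutes with $P_{s'}$.
\end{proof}

\section{The gauging criterion}\label{sec:main}

We can now state the main result.

\begin{theorem}
Let $E_0$ be a tame Lie algebroid over a compact manifold $M$ and let $H$ be a closed $(d+1)$-form on $M$.
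\begin{enumerate}
\item[(a)] $H$ has a gauging along $E_0$ if and only if $d$ is odd or the pullback of $H$ to every orbit is exact.
\end{enumerate}
Assume that this condition holds.
\begin{enumerate}
\item[(b)] Some form $H'$ cohomologous to $H$ has a gauging that is full on an open dense subset of $M$. It can be chosen full on all of $M$ if $d$ is odd, if $d=2$, or if $H^d(L)=0$ for every orbit $L$.
\item[(c)] In (b) one can take $H'=H$ if $d$ is odd, and also if $E_0=M\times\g$ for a compact connected group $G$ preserving $H$. In the latter case the symmetries can be chosen to act on $X$ and on the $\g$-valued gauge field in the standard way, so that the minimally coupled kinetic term of any $G$-invariant metric may be added.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (a) is Proposition \ref{prop:nec}. In Steps 1--4 we write $[H]$ as a real linear combination of classes of wall forms, using orthogonal wall systems if $d$ is odd or all $H^d(L)$ vanish. Since $n=1$ for $d=2$, Proposition \ref{prop:wall} then gives (b), and Lemma \ref{lem:exact}(iii) gives (a). Step 5 proves (c).

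We use that the Chern character is a natural isomorphism $K^*\otimes\mathbb{Q}\cong H^*(\,\cdot\,;\mathbb{Q})$ on compact manifolds with boundary \cite{AH}. For a smooth map $u\colon M\to U(N)$, the Chern character of $[u]\in K^1(M)$ is represented, up to sign, by the Chern--Simons transgression form between any connection $\nabla$ and $u^{-1}\circ\nabla\circ u$.

\medskip
\noindent\textbf{Step 1: odd $d$.}
Write $[H]=\sum_rc_r\ch_n(V_r)$, with $c_r\in\R$ and mutually orthogonal subbundles $V_r\subset M\times\C^N$. Let $\hM$ consist of one copy of $M$ for each $r$. On this copy let $P$ project to $V_r$, and put $t=0$ and $\alpha=c_r$. This is an orthogonal wall system of degree $0$ with $[H_w]=[H]$.

\medskip
In Steps 2--4, $d=2n$ and $H$ is exact on every orbit, hence on a tubular neighborhood of it. By Lemma \ref{lem:bump} and compactness, there are invariant functions $\psi_0,\dots,\psi_k\geq0$ and $d$-forms $B_i$ such that
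\begin{equation}\label{eq:cover}
M=\bigcup_i\{\psi_i>2\}\,,\qquad H=\rd B_i\quad\text{on }\{\psi_i>0\}\,.
\end{equation}
Choose a common regular value $c\in(0,1)$ of the $\psi_i$, and put $M_i=\{\psi_i\geq c\}$ and $U_i=\{\psi_i>1\}$. Let $(\varphi_i)$ be a partition of unity by invariant functions with $\supp\varphi_i\subset\{\psi_i\geq2\}$. The class $[H]$ restricts to zero on each $M_i$. It is therefore a real linear combination of Chern characters of classes $\varkappa\in K^1(M)$ that restrict to zero on each $M_i$; torsion is removed by passing to multiples. In Steps 2 and 3 we fix one such $\varkappa$.

\medskip
\noindent\textbf{Step 2: a unitary with invariant eigenvalues.}
We claim that there are smooth orthogonal projections $P_{ij}$ of some $\C^N$, defined on $U_i\cap U_j$ for $i<j$, with the following properties. They commute pointwise. With $P_{ji}=-P_{ij}$ and $P_{ii}=0$, they satisfy $P_{ij}+P_{jl}=P_{il}$. Finally, $\varkappa$ is represented by the unitary $u$ given on $U_i$ by
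\begin{equation}\label{eq:u}
u=\exp\Big(2\pi\ri\sum_j\varphi_jP_{ji}\Big)\,.
\end{equation}

We first work in a separable infinite-dimensional Hilbert space $\CH$, with bounded operators $\mathcal B$, compact operators $\mathcal K$, and norm-continuous functions. The $K$-groups of $C(M,\mathcal B)$ vanish. By the six-term exact sequence \cite{Blackadar}, the exponential map
\[
K_0\big(C(M,\mathcal B/\mathcal K)\big)\to K_1\big(C(M,\mathcal K)\big)=K^1(M)
\]
is thus an isomorphism, and likewise over each $M_i$. Up to a sign convention, it sends the class of a projection $\bar Q$ to $[\exp(2\pi\ri h)]$, where $h$ is any self-adjoint lift of $\bar Q$. Constant projections have class zero. After replacing $\CH$ by a finite multiple, we can thus represent $\varkappa$ by a single projection $\bar Q$.

The class of $\bar Q$ vanishes over $M_i$. After adding sufficiently many summands $1$ and $0$ to $\bar Q$, its restriction to each $M_i$ is therefore homotopic to the image of a constant projection $e\in\mathcal B$. It is then conjugate to this image by a unitary in the identity component, and such unitaries lift. So $\bar Q|_{M_i}$ lifts to a projection $W_ieW_i^*$, with $W_i\colon M_i\to U(\CH)$ continuous.

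Choose subprojections $e_r\leq e$ of finite corank in $e$ that tend strongly to $0$. Each $W_ie_rW_i^*$ is again a lift. If $Q_j$ is a projection lifting $\bar Q$ over $M_j$, then $(1-Q_j)W_ie$ is a continuous family of compact operators on $M_i\cap M_j$. Hence $(1-Q_j)W_ie_r\to0$ uniformly. Given $\delta>0$, we can thus choose projections $Q_0,\dots,Q_k$ lifting $\bar Q$, one after the other, such that
\begin{equation}\label{eq:almost}
\|(1-Q_j)Q_i\|<\delta\quad\text{on }M_i\cap M_j\,,\qquad j<i\,.
\end{equation}

Next we make these projections smooth and exactly nested. The constants in $O(\delta)$ will depend only on $k$, and $\delta$ is chosen small accordingly. By smoothing and functional calculus, there are smooth projections $Q'_i$ within $\delta$ of $Q_i$. Fix $c<c_0<\dots<c_k<1$ and put $U_j^r=\{\psi_j>c_r\}$. We construct smooth projections $\Pi_i=Q_i+O(\delta)$ on $M_i$ by induction, such that at stage $i$
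\[
\Pi_j\geq\Pi_l\quad\text{on }U_j^i\cap U_l^i\,,\qquad j<l\leq i\,.
\]
Start with $\Pi_0=Q_0'$. At stage $i$ choose cutoff functions $\chi_j$, $j<i$, supported in $U_j^{i-1}$ and equal to $1$ on $U_j^i$. Set
\[
S=\prod_{j<i}\big(1-\chi_j(1-\Pi_j)\big)\,Q_i'\,.
\]
By the induction hypothesis the factors indexed by $j$ commute. So on $U_j^i$ the range of $S$ lies in that of $\Pi_j$. By (\ref{eq:almost}), $S=Q_i'+O(\delta)$. Hence $\Pi_i=S(S^*S+1-Q_i')^{-1}S^*$ is the projection to the range of $S$, it is smooth, and it equals $Q_i+O(\delta)$. This completes the induction.

For $i<j$, the difference $P_{ij}=\Pi_i-\Pi_j$ is a projection on a neighborhood of $\overline U_i\cap\overline U_j$. Its distance from the compact operator $Q_i-Q_j$ is less than $1$, so it has finite rank. The $P_{ij}$ commute and satisfy the cocycle condition, and (\ref{eq:u}) equals $\exp(2\pi\ri\sum_j\varphi_j\Pi_j)$. This is uniformly close to $\exp(2\pi\ri\sum_j\varphi_jQ_j)$, and so it represents $\varkappa$.

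It remains to pass to finite dimensions. By compactness, there is a finite-dimensional subspace $\CH_0\subset\CH$ such that the orthogonal projection $\mathrm{pr}\colon\CH\to\CH_0$ is injective on the range of $P_{ij}(x)$ for all $x\in\overline U_i\cap\overline U_j$. Near any point, all these ranges lie in the largest of them. So locally there is a smooth Hermitian metric on $M\times\CH_0$ for which $\mathrm{pr}$ is isometric on all of them. This condition is convex, hence there is such a metric globally. Trivialize $M\times\CH_0$ unitarily, and replace $P_{ij}$ by the projection to the image of its range. The algebraic relations persist. The isometric embeddings $v\mapsto(\cos r\cdot v,\ \sin r\cdot\mathrm{pr}\,v)$ into $\CH\oplus\CH_0$, $0\leq r\leq\pi/2$, give a stable homotopy between the old and the new unitary (\ref{eq:u}). This proves the claim.

\medskip
\noindent\textbf{Step 3: the wall system of this unitary.}
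Let $\hM$ be the disjoint union of the sets $U_i\cap U_j$, $i<j$. On $U_i\cap U_j$ put
\begin{equation}
P=P_{ij}\,,\qquad \alpha=\varphi_j\,\rd\varphi_i-\varphi_i\,\rd\varphi_j\,,\qquad t=1-\chi(\psi_i)\chi(\psi_j)\,,
\end{equation}
where $\chi$ rises from $0$ to $1$ within $[\frac43,\frac53]$. Conditions (W1)--(W3) are clear. Near a point where $\varphi_i\neq0$, insert $P_{jl}=P_{ji}+P_{il}$ and use $\sum_j\rd\varphi_j=0$. This gives
\[
p_!(\rd\alpha\otimes P)=\sum_{j,l}\rd\varphi_l\wedge\rd\varphi_j\,P_{jl}=0\,,\qquad
\Theta=\sum_{j,l}\varphi_l\,\rd\varphi_j\,P_{jl}=\sum_j\rd\varphi_j\,P_{ji}\,.
\]
The first equation is (W4). Near such a point, the $P_{ji}$ that contribute to (\ref{eq:u}) are parallel for an adapted connection $\nabla$. Therefore
\[
u^{-1}\circ\nabla\circ u=\nabla+2\pi\ri\,\Theta\,,\qquad \nabla\Theta=0\,,\qquad\Theta\wedge\Theta=0\,.
\]
So all connections on the segment from $\nabla$ to $u^{-1}\circ\nabla\circ u$ have the same curvature $R$. The transgression form in degree $2n+1$ is thus $\pm H_w$, and the component of $\ch(\varkappa)$ in this degree is $\pm[H_w]$. Hence $[H]$ is a real linear combination of classes of wall forms.

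\medskip
\noindent\textbf{Step 4: orthogonal walls when $H^d(L)=0$ for all orbits.}
We will obtain $[H]$ from a single immersed hypersurface, whose sheets may cross but never merge.

\emph{A triangulation.} For each orbit $L$ choose an index $l(L)$ with $\psi_{l(L)}>2$ on $L$, and a tubular neighborhood $O_L$ on which every $\psi_l$ varies by less than $1$. By Lemma \ref{lem:bump} there are invariant functions $f_1,\dots,f_m\colon M\to[0,\frac12]$, $m\geq3$, such that the sets $\{f_r>0\}$ cover $M$ and each lies in some $O_L$. Regard $f=(f_r)$ as a map to the flat torus $T=\R^m/\Z^m$. Each fiber of $f$ lies in some $O_L$. By compactness, so does the preimage of every sufficiently small subset of $T$.

Take a fine linear triangulation of $T$, with oriented simplices $\sigma$ and closed dual cells $D_\sigma$. Let $O_\sigma\subset M$ be the preimage of the $4\delta$-neighborhood of $D_\sigma$, with a new small $\delta>0$. We may assume that $O_i\subset O_{L_i}$ for each vertex $i$, with a suitable orbit $L_i$. Put $B_i'=B_{l(L_i)}$. If $e=[ij]$ is an edge and $O_e\neq\emptyset$, then $O_{L_i}$ meets $O_{L_j}$. At a common point $\psi_{l(L_j)}>1$, so this function is positive on all of $O_{L_i}$. Thus $B'_j-B'_i$ is a closed $d$-form on $O_{L_i}$. Since $H^d(L_i)=0$, we have
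\begin{equation}
B'_j-B'_i=\rd\mu_e\quad\text{on }O_e\,.
\end{equation}

\emph{A cycle.} Let $J$ be the torus of real simplicial 1-chains of $T$ modulo integral ones, with angular coordinates $\vartheta_e$. Let $J_\sigma\subset J$ be the subtorus given by the 1-cycles in $\sigma$. Consider the compact polyhedron
\[
Y=\bigcup_\sigma D_\sigma\times J_\sigma\subset T\times J\,.
\]
For $\dim\sigma\geq2$ we construct smooth rational chains $c_\sigma$ in $J_\sigma$, of dimension $\dim\sigma-1$. For a triangle, $c_\sigma$ is a 1-cycle with homology class $\partial\sigma$. For higher simplices we require $\partial c_\sigma=c_{\partial\sigma}$, where $c$ is extended linearly.

Suppose that the chains are defined for $\dim\sigma\leq r$. If $\dim\sigma=r+1$, then $c_{\partial\sigma}$ is an $(r-1)$-cycle in $J_\sigma$. For $r=2$ it bounds, because $\partial\partial\sigma=0$. For $r>2$ we use the doubling map $\Delta$ of $J$, which preserves each $J_\sigma$ and acts by $2^j$ on its homology of degree $j$. Apply the operator
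\[
\frac{\Delta_*-2^{r-1}}{2-2^{r-1}}
\]
to all chains constructed so far. This preserves their relations and the classes of the 1-cycles, and it turns the cycles $c_{\partial\sigma}$ into boundaries. So the induction continues.

The boundary operator on dual cells is the simplicial coboundary, up to a sign depending on the dimension. Hence
\[
y=\sum_{\dim\sigma\geq2}\pm D_\sigma\times c_\sigma
\]
is an $(m-1)$-cycle in $Y$, for suitable signs depending only on $\dim\sigma$.

\emph{A closed form on $Y\times M$.} On the set of points $(z,\vartheta,x)\in Y\times M$ with $|f(x)-z|<4\delta$, put
\[
\eta=\sum_e\rd\vartheta_e\wedge\mu_e\,.
\]
Over $D_\sigma\times J_\sigma$ only the edges of $\sigma$ contribute, and for these $x\in O_e$. So $\eta$ is a well-defined piecewise smooth $d$-form. It is closed, because $\sum_{e=[ij]}\rd\vartheta_e\wedge(B'_j-B'_i)$ vanishes when $\vartheta$ varies in the 1-cycles. Let $\tau$ be an $m$-form on $\R^m$ with integral $1$ and support in the $\delta$-ball. Then $\Omega=\eta\wedge\tau(f(x)-z)$ is closed on all of $Y\times M$. We evaluate the slant product $\int_y[\Omega]\in H^{d+1}(M)$ in two ways.

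\emph{First evaluation.} The forms $\tau_\sigma=\int_{z\in D_\sigma}\tau(f(x)-z)$ on $M$ have degree $\dim\sigma$ and are supported in $O_\sigma$. With suitable orientations $\sum_i\tau_i=1$. By Stokes' theorem, $\rd\tau_\sigma=\pm\sum_{\sigma'}[\sigma':\sigma]\,\tau_{\sigma'}$, where $[\sigma':\sigma]$ is the incidence number and the sign depends only on $\dim\sigma$. Modulo exact forms we get
\begin{equation}\label{eq:collate}
H=\sum_i\tau_i\,\rd B'_i\;\equiv\;\pm\sum_e\tau_e\wedge\rd\mu_e\;\equiv\;\pm\sum_{\dim\sigma=2}\tau_\sigma\wedge\mu_{\partial\sigma}\,.
\end{equation}
Since $\Omega$ is linear in the $\rd\vartheta_e$, only triangles contribute to $\int_y\Omega$. They give the last expression in (\ref{eq:collate}), up to an overall sign. Thus $\int_y[\Omega]=\pm[H]$.

\emph{Second evaluation.} Framed bordism is rationally isomorphic to homology, by the Pontryagin--Thom construction and Serre's finiteness theorem \cite{Serre}. So a non-zero multiple of $[y]$ is represented by a map $(z,\vartheta)\colon\Xi\to Y$ from a closed, stably parallelizable $(m-1)$-manifold. The bundle $T\Xi\oplus\R$ is trivial, being stably trivial of rank greater than $\dim\Xi$. By Hirsch's theorem \cite{Hirsch}, a map to a manifold of higher dimension that is covered by a monomorphism of tangent bundles can be uniformly approximated by immersions. We obtain an immersion $j\colon\Xi\to T$ within $\delta$ of $z$. Let $\nu$ be its positively oriented unit normal. Choose $\varepsilon<\delta$ so small that $(w,s)\mapsto j(w)+s\nu(w)$ is a local diffeomorphism for $|s|<\varepsilon$.

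Pull $[\eta]$ back to the open set $\{(w,x):|f(x)-j(w)|<3\delta\}\subset\Xi\times M$ and represent it there by a smooth closed form $\eta'$. By the straight-line homotopy from $z$ to $j$, the pullback of $[\Omega]$ to $\Xi\times M$ is the class of $\eta'\wedge\tau(f(x)-j(w))$. Decompose
\[
f(x)-j(w)=\zeta+s\,\nu(w)\,,\qquad \zeta\in T_w\Xi\,.
\]
The form $\tau$ is a Thom form of $\Xi\times\R^m=T\Xi\oplus\R\nu$. We may thus replace it by the product of a Thom form of $T\Xi$ of small support, evaluated on $\zeta$, with $\rd\chi(s)$, where now $\chi$ rises from $0$ to $1$ within $|s|<\varepsilon/4$. By the choice of $\varepsilon$, the section $\zeta$ is transverse to zero on $|s|<\varepsilon$. The pulled back Thom form of $T\Xi$ is therefore Poincar\'e dual to its zero set
\[
\hM=\{(w,s,x)\,:\,|s|<\varepsilon,\ f(x)=j(w)+s\nu(w)\}\,,
\]
and the projection $p\colon\hM\to M$ is a local diffeomorphism. Integrating over $\Xi$ and comparing with the first evaluation, we find that $[H]$ is a multiple of $[p_!(\rd\chi(s)\wedge\eta')]$.

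\emph{The wall system.} Choose $\varepsilon'\in(\varepsilon/2,\varepsilon)$ such that $\pm\varepsilon'$ are regular values of $s$ on $\hM$. On the compact manifold with boundary $\{|s|\leq\varepsilon'\}$, the class $[\eta']$ is a real linear combination of classes $\ch_n(V_r)$. Replace $\hM$ by a disjoint union of copies of $\{|s|<\varepsilon'\}$, one for each $r$. Let $V$ be $V_r$ on the $r$-th copy, and let $\alpha$ be the appropriate constant multiple of $\rd\chi(s)$ there. Then $[H]=[p_!(\alpha\wedge\ch_nV)]$. Let $t$ be a function of $s$ that equals $0$ for $|s|\leq\varepsilon/3$ and $1$ for $|s|\geq\varepsilon/2$. Locally $s$ is a function of $f$, and $\alpha$ is closed. So (W1), (W2) and (W4) hold.

Finally, embed $V$ in a trivial bundle with fiber $\C^{N_0}$. Choose finitely many smooth functions $h_l$ on $\hM$ with $\sum_lh_l^2=1$, such that $p$ is injective on each $\supp h_l$. The embedding $v\mapsto(h_lv)_l$ into $\bigoplus_l\C^{N_0}$ makes the fibers of $V$ over distinct points of $p^{-1}(x)$ orthogonal, since no $h_l$ is non-zero at two of them. With $P$ the projection to the image, we have an orthogonal wall system with $[H_w]=[H]$.

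\medskip
\noindent\textbf{Step 5: the form $H$ itself.}
Let $H'$ be the linear combination of wall forms constructed above. If $d$ is odd, Lemma \ref{lem:exact}(i) applies to the exact form $H-H'$.

Now let $d$ be even and let $G$ preserve $H$. In Steps 3 and 4, $\alpha$ is locally a combination of the $\rd\varphi_i$ and of the $\rd f_r$, respectively. By a partition of unity we can thus write $H'=\sum_l\rd f_l\wedge\beta_l$, with finitely many invariant functions $f_l$ and $d$-forms $\beta_l$. For $v\in\g$, Cartan's formula and $\iota_v\rd f_l=0$ give
\[
\exp(v)^*H'-H'=\rd\int_0^1\exp(rv)^*\iota_vH'\,\rd r=\sum_l\rd f_l\wedge\rd\int_0^1\exp(rv)^*\iota_v\beta_l\,\rd r\,.
\]
Choose a bounded measurable right inverse of $\exp\colon\g\to G$ and integrate over $G$. The average $\overline{H'}$ then satisfies $\overline{H'}-H'=\sum_l\rd f_l\wedge\rd\mu_l$, with smooth $(d-1)$-forms $\mu_l$. The form $H-\overline{H'}$ is invariant and exact, so it has an invariant primitive $B$. Altogether
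\begin{equation}
H=H'+\sum_l\rd f_l\wedge\rd\mu_l+\rd B\,,
\end{equation}
and Lemma \ref{lem:exact}(i),(ii) gauges the last two terms, fully everywhere.

For either parity of $d$, work in a constant frame of $M\times\g$. By (\ref{eq:gauge}), the symmetries $\partial/\partial A^a$ act on $X$ and $A$ as ordinary gauge transformations. All other symmetries used above leave $X$ and $A$ fixed. This proves (c).
\end{proof}

The calculation in Step 3 also applies to the composite connection $a$, because the relevant $P_{ij}$ are parallel for $a$ as well. It shows that (\ref{eq:tH}) is, up to sign, the transgression form between $a$ and its gauge transform by $u$. That form is the standard equivariant extension of a multiple of $\tr(\mathrm{g}^{-1}\rd\mathrm{g})^{2n+1}$ for the conjugation action of $U(N)$. So the gauged term of Step 3 is the $U(N)/U(N)$ WZ-term, evaluated on
\[
\mathrm{g}=u(X)\,,\qquad a=X^*\omega+\Phi(X)\,b\,.
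\]

We mention two applications. First, let a compact connected group act on a closed, connected, oriented manifold of odd dimension $d+1$, preserving a volume form. This form can be gauged if and only if the action is not transitive. Second, let $d=4$. For any compact connected $G$ of dimension at most three, every invariant WZ-term has a gauging that is full everywhere. This includes all $U(1)$ and $SU(2)$ subgroups of $SU(N)\times SU(N)$ in the chiral model with $H=\tr(\mathrm{g}^{-1}\rd\mathrm{g})^5$, $N\geq3$, whatever their standard anomaly. In contrast, the group of all left translations acts transitively on $SU(N)$, so no extension of its Lie algebroid removes its anomaly.

\section{Summary and Outlook}

For tame orbits we have determined, in every dimension, when the extension problem (\ref{eq:Eequiv}) can be solved by a Lie algebroid with the given orbits. For even $d$ the only condition is that $H$ be exact on each orbit, and for odd $d$ there is none. In particular, the answer depends only on the orbits and not on the symmetry that generates them. The $U(N)/U(N)$ terms suffice to produce all gaugeable classes in even dimensions.

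Tameness was not used for odd $d$. For even $d$ it cannot simply be omitted. Foliate the torus of dimension $d+2$ by the kernel of a constant 1-form $\beta$ with rationally independent coefficients, and let $H$ be a constant form such that $H\wedge\beta$ is a volume form. The leaves are contractible, so $H$ is exact on each of them. If there were a gauging, the map $s$ in Proposition \ref{prop:nec} could be chosen smoothly over all of $M$. Then $H$ would have a smooth leafwise primitive, which contradicts $\int H\wedge\beta\neq0$. We do not know the general criterion for orbits that are not closed.

Two further limitations should be stated. If $d\geq4$ is even and some orbit has $H^d(L)\neq0$, all of $E_0$ is gauged everywhere, but we have proved that each of the \emph{added} 1-form fields has its own gauge symmetry only on an open dense set. Whether the exceptional set can always be avoided is open. Moreover, like \cite{SS}, we have treated classical invariance under infinitesimal transformations only. As in the Dirac sigma model, the field equations of the added fields may constrain the motion of $X$ (cf.~the discussion of freezing in \cite{CDJS}). Since the construction starts from classes in $K$-theory, differential $K$-theory appears to be the natural setting for studying large gauge transformations and the quantization of the level.

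\begin{thebibliography}{99}\small

\bibitem{JJMO} I.~Jack, D.~R.~T.~Jones, N.~Mohammedi and H.~Osborn, \emph{Gauging the general $\sigma$-model with a Wess--Zumino term}, Nucl.\ Phys.\ B \textbf{332} (1990) 359.

\bibitem{HS} C.~M.~Hull and B.~Spence, \emph{The geometry of the gauged sigma model with Wess--Zumino term}, Nucl.\ Phys.\ B \textbf{353} (1991) 379.

\bibitem{Wu} S.~Wu, \emph{Cohomological obstructions to the equivariant extension of closed invariant forms}, J.\ Geom.\ Phys.\ \textbf{10} (1993) 381.

\bibitem{FS} J.~M.~Figueroa-O'Farrill and S.~Stanciu, \emph{Gauged Wess--Zumino terms and equivariant cohomology}, hep-th/9407196.

\bibitem{KS-Q} A.~Kotov and T.~Strobl, \emph{Characteristic classes associated to Q-bundles}, arXiv:0711.4106.

\bibitem{SS} V.~Salnikov and T.~Strobl, \emph{Dirac sigma models from gauging}, arXiv:1311.7116.

\bibitem{KSS} A.~Kotov, P.~Schaller and T.~Strobl, \emph{Dirac sigma models}, hep-th/0411112.

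\bibitem{KS-noSym} A.~Kotov and T.~Strobl, \emph{Gauging without initial symmetry}, arXiv:1403.8119.

\bibitem{KSaS} A.~Kotov, V.~Salnikov and T.~Strobl, \emph{2d gauge theories and generalized geometry}, arXiv:1407.5439.

\bibitem{CDJS} A.~Chatzistavrakidis, A.~Deser, L.~Jonke and T.~Strobl, \emph{Strings in singular space-times and their universal gauge theory}, arXiv:1608.03250.

\bibitem{SevS} P.~\v Severa and T.~Strobl, \emph{Transverse generalized metrics and 2d sigma models}, arXiv:1901.08904.

\bibitem{Suszek} R.~R.~Suszek, \emph{Gaugings of groupoids, strings in shadows, and emergent Poisson $\sigma$-models}, arXiv:2603.20914.

\bibitem{Ikeda} N.~Ikeda, \emph{Momentum sections in Hamiltonian mechanics and sigma models}, arXiv:1905.02434.

\bibitem{HI} Y.~Hirota and N.~Ikeda, \emph{Homotopy momentum sections on multisymplectic manifolds}, arXiv:2110.12305.

\bibitem{MP} R.~B.~Melrose and P.~Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J.\ Diff.\ Geom.\ \textbf{46} (1997) 99.

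\bibitem{Harris} B.~Harris, \emph{Bott periodicity via simplicial spaces}, J.\ Algebra \textbf{62} (1980) 450.

\bibitem{Lott} J.~Lott, \emph{Higher-degree analogs of the determinant line bundle}, Commun.\ Math.\ Phys.\ \textbf{230} (2002) 41.

\bibitem{IW} E.~\.In\"on\"u and E.~P.~Wigner, \emph{On the contraction of groups and their representations}, Proc.\ Nat.\ Acad.\ Sci.\ \textbf{39} (1953) 510.

\bibitem{Wells} R.~Wells, \emph{Cobordism groups of immersions}, Topology \textbf{5} (1966) 281.

\bibitem{SimSul} J.~Simons and D.~Sullivan, \emph{Structured vector bundles define differential K-theory}, arXiv:0810.4935.

\bibitem{WWW} J.~Wang, X.-G.~Wen and E.~Witten, \emph{Symmetric gapped interfaces of SPT and SET states: systematic constructions}, Phys.\ Rev.\ X \textbf{8} (2018) 031048.

\bibitem{Mackenzie} K.~C.~H.~Mackenzie, \emph{General Theory of Lie Groupoids and Lie Algebroids}, Cambridge University Press, 2005.

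\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc.\ Sympos.\ Pure Math.\ \textbf{3} (1961) 7.

\bibitem{Blackadar} B.~Blackadar, \emph{K-Theory for Operator Algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{Serre} J.-P.~Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann.\ Math.\ \textbf{58} (1953) 258.

\bibitem{Hirsch} M.~W.~Hirsch, \emph{Immersions of manifolds}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{93} (1959) 242.

\end{thebibliography}

\end{document}
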